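\documentclass[final,3p,times,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Maximum Spread of Graphs with Given Order and Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spread of a graph is the difference between its largest and least adjacency eigenvalues. For large $n$ and every $m\le n^2/4$ we describe the graphs of maximum spread with $n$ vertices and $m$ edges. Each is obtained from the join of a clique and a complete bipartite graph, together with isolated vertices, by changing edges at no more than two vertices. We deduce that the bipartite spread conjecture of Gregory, Hershkowitz and Kirkland, which was known to have counterexamples, holds for asymptotically exactly half of the values of $m$, and that the extremal graphs can contain cliques of order $n^{1/5-o(1)}$. The proofs rest on approximating the adjacency matrix by traceless matrices of rank two.
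\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s1}

Let $G$ be a simple graph with $n$ vertices and $m$ edges, and let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of its adjacency matrix $A$. The \emph{spectral radius} of $G$ is $\lambda_1$, and its \emph{spread} is $s(G)=\lambda_1-\lambda_n$.

\medskip

Rowlinson \cite{row} proved the conjecture of Brualdi and Hoffman \cite{bh} that, for given $m$, the spectral radius is maximized by a clique with one further vertex. The corresponding problem for connected graphs of given order was recently settled by Stevanovi\'c \cite{ste}. Bhattacharya, Friedland and Peled \cite{bfp} raised the question for bipartite graphs; see also \cite{clw}. Liu and Weng \cite{lw} showed that if fewer than $\min(p,q)$ edges are to be deleted from $K_{p,q}$, then it is best to delete them all at one vertex of the larger part.

\medskip

The spread of a bipartite graph is twice its spectral radius. For arbitrary graphs, Gregory, Hershkowitz and Kirkland \cite{ghk} proved that $s(G)\le2\sqrt m$, with equality exactly for complete bipartite graphs together with isolated vertices. Write $s(n,m)$ for the maximum spread of a graph with $n$ vertices and $m$ edges, and call a graph attaining it \emph{extremal}. They predicted that the problem of finding $s(n,m)$ reduces to the bipartite one whenever bipartite graphs are available.

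\begin{conj}[\cite{ghk}]\label{conj1}
If $m\le n^2/4$, then every extremal graph is bipartite.
\end{conj}

Breen, Riasanovsky, Tait and Urschel \cite{brtu} determined the maximum spread over all graphs of large order $n$, and they also disproved Conjecture~\ref{conj1}. Using the theorem of Liu and Weng, they found infinitely many pairs $(n,m)$ for which a complete bipartite graph with an extra edge beats every bipartite graph. They showed too that bipartite graphs attain $s(n,m)$ up to a factor $1-O(m^{-3/4})$, and that this order is sharp. These results do not say what the extremal graphs are, or how often the conjecture fails. We answer both questions for large $n$.

\medskip

Let $\vee$ denote the join. A \emph{frame} is a graph of order $n$ consisting of $K_r\vee K_{p,q}$ and isolated vertices, where $r,p,q\ge0$. We write $R$ for the clique $K_r$, $P$ and $Q$ for the parts of $K_{p,q}$, and $I$ for the remaining vertices. The number of edges of the frame is
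\[
e(r,p,q)=(p+r)(q+r)-\binom{r+1}2 .
\]
Stars and triangles are regarded as sets of edges, and a star may be empty.

\begin{thm}\label{main}
There are constants $n_0$ and $c_0$ with the following property. If $n\ge n_0$ and $1\le m\le n^2/4$, then every extremal graph is obtained from a frame with $r\le c_0m^{1/8}$ by one of the following operations, which involves at most $c_0m^{1/4}$ edges:
\begin{enumerate}
\item[(i)] adding a star or a triangle;
\item[(ii)] deleting a star;
\item[(iii)] deleting two stars, each of whose edges has exactly one end in $R$.
\end{enumerate}
\end{thm}

Which frame is best depends on the arithmetic of $m$, as the next result shows.

\begin{thm}\label{value}
If $m\le n^2/4$ and $m/n^{4/3}\to\infty$, then
\[
s(n,m)^2=4m-(4+o(1))\min_{r+p+q\le n}\Big(|m-e(r,p,q)|+\tfrac32r(r+1)\Big).
\]
\end{thm}

Let $\mathcal P_n=\{pq:\ p,q\ge0,\ p+q\le n\}$ be the set of sizes of complete bipartite graphs on at most $n$ vertices.

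\begin{thm}\label{half}
For all but $o(n^2)$ of the integers $m\le n^2/4$ there is a unique element $m'\ne m$ of $\mathcal P_n$ nearest to $m$, and the following holds. If $m'>m$, then every extremal graph is bipartite. If $m'<m$, then none is. In particular, the proportion of sizes $m\le n^2/4$ for which Conjecture~\ref{conj1} holds tends to $1/2$.
\end{thm}

By Theorem~\ref{main}, extremal graphs have chromatic number $O(n^{1/4})$. The clique in the frame cannot be replaced by one of bounded order.

\begin{thm}\label{clique}
For every $\eta>0$ and all large $n$ there is an $m\le n^2/4$ for which every extremal graph contains a clique of order at least $n^{1/5-\eta}$.
\end{thm}

Section~\ref{sp} expresses $4m-s(G)^2$ as a distance to the traceless matrices of rank two. In Section~\ref{s3} we use this to find a large set of vertices with a common neighborhood $U$. Bounded $U$ is treated in Section~\ref{s4}. For unbounded $U$, Section~\ref{s5} reduces the problem to maximizing a function of pairs of edges, and Section~\ref{s6} completes the proof of Theorem~\ref{main}. The other three theorems are proved in Section~\ref{s7}, and Section~\ref{s8} lists what remains open.

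\section{Preliminary}\label{sp}

We write $|x|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the Frobenius norm. For a vertex set $X$, let $\one_X$ be its indicator vector and $x(X)=\sum_{i\in X}x_i$. For a graph with $m\ge1$ edges put
\[
\sigma=\frac{\lambda_1-\lambda_n}2,\qquad \eps=\frac{\lambda_1+\lambda_n}2,\qquad
L(G)=m-\sigma^2=\eps^2+\frac12\sum_{1<i<n}\lambda_i^2 .
\]
We call $L(G)$ the \emph{loss} of $G$. The extremal graphs are those of minimum loss.

\begin{lem}\label{var}
For all orthogonal vectors $u,v$,
\[
L(G)\le m-2u^TAv+|u|^2|v|^2=\tfrac12\|A-uv^T-vu^T\|^2 .
\]
Let $x,y$ be unit eigenvectors for $\lambda_1,\lambda_n$. Equality holds for $u=c(x+y)$ and $v=c'(x-y)$ whenever $2cc'=\sigma$. In that case $\alpha=|u|^2$ and $\beta=|v|^2$ satisfy $\alpha\beta=\sigma^2$ and
\begin{equation}\label{eig}
Au=\alpha v+\eps u,\qquad Av=\beta u+\eps v .
\end{equation}
\end{lem}

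\begin{proof}
The matrix $A-\eps\,\mathrm{Id}$ has operator norm $\sigma$. Hence $2u^TAv\le2\sigma|u||v|\le\sigma^2+|u|^2|v|^2$. The rest follows by substitution.
\end{proof}

Part (iii) of the next lemma is essentially the estimate of \cite{brtu} mentioned above.

\begin{lem}\label{upper}
\begin{enumerate}
\item[(i)] Suppose $G$ differs from a frame with $r\le\min(p,q)$ in $k$ pairs, none inside $R$. If $r=0$, then $L(G)\le k$. If $r\ge1$, then
\[
L(G)\le\big(1+O(r/\min(p,q))\big)\big(k+\tfrac32r(r+1)\big).
\]
\item[(ii)] If $p(n-p)\ge m$, then an extremal graph has loss at most $p/4$.
\item[(iii)] If $m\le n^2/4$, then $m$ is within $O(m^{1/4})$ of $\mathcal P_n$, so an extremal graph has loss $O(m^{1/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $r=0$ use $u=\one_P$ and $v=\one_Q$ in Lemma~\ref{var}. Otherwise use the orthogonal vectors $u=\one_{P\cup R}-\frac r{2q}\one_Q$ and $v=\one_{Q\cup R}-\frac r{2p}\one_P$. For the frame itself, the blocks $P\times P$, $Q\times Q$ and $R\times R$ contribute $r^2$, $r^2$ and $r^2+3r$ to the squared norm, and the other blocks contribute $O(r^3/\min(p,q))$. Each changed pair adds $2+O(r/\min(p,q))$.

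(ii) Write $m=pq+d$ with $0\le d<p$. If $d>0$, add to $K_{p,q}$ a vertex with $d$ neighbors in $P$. Take $u=\one_P$, and let $v$ be zero on $P$ and equal to the degree divided by $p$ elsewhere. This gives loss at most $d(1-d/p)\le p/4$.

(iii) Let $N=\lceil2\sqrt m\,\rceil\le n$, and let $p$ be least with $p(N-p)\ge m$. Then $p(N-p)-m\le N-2p$, and $(N-2p)^2\le N^2-4m=O(\sqrt m)$. Now apply (i).
\end{proof}

Let $Z(D)$ be the number of pairs of disjoint edges in a graph $D$.

\begin{lem}\label{disj}
If $D$ has $k$ edges, then the sum of its squared degrees is $k^2+k-2Z(D)$. If the edges form a star or a triangle, then $Z(D)=0$. Otherwise $Z(D)\ge k/6$.
\end{lem}

\begin{proof}
The formula counts pairs of adjacent edges. If $D$ is neither a star nor a triangle, then it has two disjoint edges, and at most four other edges meet both. So $Z(D)\ge1+\max(0,k-6)$.
\end{proof}

A \emph{complete split graph} is a graph $K_r\vee\overline K_{a-r}$. Adding a star inside its independent set gives a \emph{quasi-star}. A \emph{quasi-complete} graph consists of a clique, at most one further vertex joined to part of it, and isolated vertices. We quote two results on degrees.

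\begin{lem}\label{squares}
Let $H$ have $a\ge2$ vertices, $h$ edges and degrees $d_1,\dots,d_a$.
\begin{enumerate}
\item[(i)] {\rm(\cite{dc})} $\sum d_i^2\le h\big(\frac{2h}{a-1}+a-2\big)$.
\item[(ii)] {\rm(\cite{ak,pps,afnw})} Suppose $H$ maximizes $\sum d_i^2$ for given $a$ and $h$, and the quasi-complete graph does not. Then the quasi-star attains the maximum, and $H$ is obtained from a complete split graph by adding a star or a triangle inside the independent set, or by deleting edges at one vertex of the independent set.
\end{enumerate}
\end{lem}

\section{The approximate shape of an extremal graph}\label{s3}

From now on $G$ runs through a sequence of extremal graphs with $n\to\infty$ and $m\le n^2/4$. To prove Theorem~\ref{main} it suffices to find a subsequence on which its conclusion holds, so we pass to subsequences freely. Terms $o(\cdot)$ refer to this sequence and are uniform over the vertices. Implied constants are absolute, except in Section~\ref{s4}.

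Put $L=L(G)$. If $L=0$, then $G$ is a frame with $r=0$. So assume $L>0$. Then $A$ has rank at least three, and $m\ge n$ because a star has loss zero. Take $u,v$ as in the equality case of Lemma~\ref{var}, and put $M=uv^T+vu^T$. Then
\[
\|A-M\|^2=2L=O(m^{1/4}),\qquad \eps=O(\sqrt L).
\]
We may still interchange $u$ and $v$, or replace them by $cu$ and $v/c$. Moving a single edge and applying Lemma~\ref{var} shows that
\begin{equation}\label{swap}
M_{ij}\ge M_{i'j'}\quad\text{whenever $ij$ is an edge and $i'j'$ is a non-edge.}
\end{equation}

Let $B$ be a largest set of non-isolated vertices having the same neighborhood, and let $U$ be that neighborhood. Put $a=|U|$ and $b=|B|$. Let $d_U(i)$ be the number of neighbors of $i$ in $U$. Let $h$ be the number of edges inside $U$, and $g$ the number of edges disjoint from $U$. Finally put $\phi(d)=d(1-d/a)$.

\begin{lem}\label{shape}
We have $L=\Omega(1)$, $b=\Omega(\sqrt m)$, $a=O(b)$ and $m=O(ab)$. Moreover $u$ and $v$ can be normalized so that the following hold.
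\begin{enumerate}
\item[(i)] On $B$ we have $v=1$ and $u=O(\sqrt L/b)$. Also $b\le\beta=O(b)$.
\item[(ii)] The vector $\delta=u-\one_U$ satisfies $|\delta|^2=O(L/b)$ and $\sum_i|\delta_i|=O(\sqrt L)$.
\item[(iii)] $\|A-\one_Uv^T-v\one_U^T\|^2=O(L)$.
\item[(iv)] $g=O(L)$, $\ \sum_{j\notin U}\phi(d_U(j))=O(L)$ and $h=O(a\sqrt L)$.
\item[(v)] $m\le a(n-a)+O(a\sqrt L+L)$ and $L=O(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $c>0$ such that every nonsingular $3\times3$ $(0,1)$-matrix has squared distance at least $3c$ from every singular matrix. As $M$ has rank two, $2L\ge3c$. For the same reason, the rows of $A$ at squared distance less than $c$ from the corresponding rows of $M$ span a space of dimension at most two. Such a space contains at most three nonzero $(0,1)$-vectors, and there are only $O(L)$ other rows. So the number $n'$ of non-isolated vertices is at most $3b+O(L)$. Since $n'\ge\sqrt{2m}$, we get $b=\Omega(\sqrt m)$ and $a\le n'=O(b)$.

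The vectors $u,v$ vanish on isolated vertices and take constant values $u_B,v_B$ on $B$. Each row of $M$ indexed by $B$ equals $w=v_Bu+u_Bv$. Hence $|w-\one_U|^2\le2L/b=o(1)$. As $B$ is independent, $(2bu_Bv_B)^2\le2L$. Interchange $u$ and $v$ if necessary so that $|u_B||v|\le|v_B||u|$, and scale so that $v_B=1$. Then $u_B=O(\sqrt L/b)$ and $|w|^2\le2\alpha$, so $\alpha\ge a/3$. Since $w$ lies in the span of $u$ and $v$,
\[
\sigma|w|=|Mw|\le|A\one_U|+\sqrt{2La}+o(\sigma)\le a\sqrt{n'}+\sqrt{2La}+o(\sigma).
\]
Thus $\sigma^2=O(ab)$, which gives $m=O(ab)$ and $\beta=\sigma^2/\alpha=O(b)$. This proves (i).

Now $\delta=(w-\one_U)-u_Bv$ has squared norm $O(L/b)$ and is supported on $O(b)$ vertices. This gives (ii). Part (iii) follows since $|\delta||v|=O(\sqrt L)$.

The first two bounds in (iv) come from the blocks of (iii) that do not lie in $U\times U$. Orthogonality gives $v(U)=-\delta\cdot v=O(\sqrt L)$, so (iii) gives $2h=2a\,v(U)+O(a\sqrt L)=O(a\sqrt L)$.

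The bound on $m$ in (v) follows from (iv). If $a\le n/8$, it implies $m\le2a(n-2a)$, and then $L\le a/2$ by Lemma~\ref{upper}(ii). Otherwise $L=O(\sqrt n)=O(a)$.
\end{proof}

We keep this normalization. We shall often use the consequence
\begin{equation}\label{small}
L^{3/2}=O(m^{3/8})=o(\sqrt m)\quad\text{and}\quad \beta=\Omega(\sqrt m).
\end{equation}

\begin{lem}\label{join}
Suppose $G=G_1\vee G_2$, where $G_1$ has a vertex, and $G_2$ has $k=O(m^{1/4})$ edges and more than $k$ vertices. Then the edges of $G_2$ form a star or a triangle.
\end{lem}

\begin{proof}
Suppose not, and replace the edges of $G_2$ by a star. Let $A_2$ and $A_2^*$ be the old and new adjacency matrices on $V(G_2)$. Let $\lambda\in\{\lambda_1,\lambda_n\}$, so that $|\lambda|\sim\sqrt m$. Then
\[
\Gamma=\one^T(\lambda-A_2)^{-1}\one=\sum_{j\ge0}N_j\lambda^{-j-1},
\]
where $N_j$ counts the walks of length $j$ in $G_2$. Define $\Gamma^*$ likewise. The terms with $j\le1$ agree in $\Gamma$ and $\Gamma^*$. For both graphs $N_3\le4k^2$, and $N_j\le2k^2(2k)^{(j-2)/2}$ for $j\ge2$. By Lemma~\ref{disj},
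\[
\Gamma^*-\Gamma=(2Z(G_2)+o(k))\lambda^{-3},
\]
and this has the sign of $\lambda$.

An eigenvector $x$ for $\lambda$ restricts to $c(\lambda-A_2)^{-1}\one$ on $G_2$, where $c=x(V(G_1))$. Replace this part by $c(\lambda-A_2^*)^{-1}\one$. For the new graph and the new vector, the form $x^T(A-\lambda)x$ equals $c^2(\Gamma^*-\Gamma)$. Hence $\lambda_n$ does not increase. For $\lambda_1$ we have $c\neq0$, so $\lambda_1$ increases. This contradicts extremality.
\end{proof}

\section{The case of bounded $U$}\label{s4}

In this section $a$ is constant, and implied constants may depend on it. Then $L$ is bounded. By Lemma~\ref{shape}(iv), only boundedly many vertices outside $B$ are non-isolated. We may assume that they induce a fixed graph $G_0$. Let $H$ be the graph induced on $U$.

Both $\lambda_1$ and $\lambda_n$ satisfy $\lambda=b\,\one_U^T(\lambda-A(G_0))^{-1}\one_U$. With $W=\sum_{i\in V(G_0)}d_U(i)^2$, this reads
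\[
\lambda^2=b\big(a+2h\lambda^{-1}+W\lambda^{-2}+O(|\lambda|^{-3})\big).
\]
Solving gives
\[
\lambda=\pm\sqrt{ab}+\frac ha\pm\frac1{2\sqrt{ab}}\Big(\frac Wa-\frac{3h^2}{a^2}\Big)+O(1/b).
\]
Therefore $L=F+o(1)$, where
\[
F=\psi(H)+\sum_{j\notin U}\phi(d_U(j))+g,\qquad
\psi(H)=h-\frac1a\sum_{i\in U}d_U(i)^2+\frac{3h^2}{a^2}.
\]
The same formula holds for any graph obtained from $G$ by moving boundedly many edges. So no such move decreases $F$. Since $m\le a(n-a)+O(1)\le(a+1)(n-a-1)$, Lemma~\ref{upper}(ii) gives
\begin{equation}\label{Fbound}
\psi(H)\le F\le(a+1)/4 .
\end{equation}

\begin{lem}\label{Hshape}
Either $H$ is a complete split graph, or all of the following hold: $H$ has one of the forms listed in Lemma~\ref{squares}(ii), $\psi(H)$ equals the value of $\psi$ for the quasi-star with $h$ edges, and no complete split graph of order $a$ has $h$ edges.
\end{lem}

\begin{proof}
This is clear for $a\le3$, so let $a\ge4$. The graph $H$ maximizes the sum of squared degrees for given $a$ and $h$. If $h\le a-1$, then $H$ is a star or a triangle by Lemma~\ref{disj}.

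Let $h\ge a$, and write $h=\binom c2+j$ with $0\le j<c$. The quasi-complete graph has
\[
\sum d_i^2=2h(c-1)+j(j+1)\le2h(c-1+j/c)\le(2h)^{3/2}.
\]
With $x=\sqrt{2h}/a$, its value of $\psi$ is at least $h(1-2x+\frac32x^2)\ge h/3>(a+1)/4$. By \eqref{Fbound} it is not a maximizer, and Lemma~\ref{squares}(ii) applies.

It remains to prove the last assertion. Lemma~\ref{squares}(i) gives $\psi(H)\ge2h/a$, so $h\le a(a+1)/8$. Suppose $H$ is not complete split but has the size of a complete split graph. If $H$ arises from $K_r\vee\overline K_{a-r}$ by adding a triangle, then $a-r=4$ and $h=\binom a2-3$. If it arises by deleting edges, then at least $a-r$ and at most $r$ are deleted, so $a/2\le r<a$ and $h\ge r(a-r)+\binom r2-r$. In both cases $h>a(a+1)/8$, a contradiction.
\end{proof}

\begin{lem}\label{bounded}
If $a$ is bounded, then $G$ has the form (i) or (ii) of Theorem~\ref{main}.
\end{lem}

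\begin{proof}
Call $j\notin U$ \emph{partial} if $0<d_U(j)<a$. As $\phi$ is strictly concave, there is at most one partial vertex. Otherwise, moving an edge from one to another in a suitable direction would decrease $F$.

Suppose $g>0$. Then every $j\notin U$ has $d_U(j)=a$. Otherwise we could delete an edge disjoint from $U$ and give $j$ another neighbor in $U$, which decreases $F$ because $\phi(d+1)-\phi(d)<1$. By Lemma~\ref{join}, the $g$ edges form a star or a triangle.

Suppose $H$ is not complete split, so that $a\ge3$. By Lemma~\ref{Hshape}, the quasi-stars with $h-1$, $h$ and $h+1$ edges are obtained from one complete split graph by adding stars with $j-1$, $j$ and $j+1$ edges, for some $j$. Their values of $\psi$ have second difference $-2/a+6/a^2$. Replace $H$ by the first or the third of them, and restore the number of edges elsewhere. If there is a partial vertex, change its degree by one. The two resulting changes of $F$ add up to $-4/a+6/a^2<0$, which is impossible. If $g>0$, change $g$ by one. The changes add up to $-2/a+6/a^2$, which is impossible for $a\ge4$. For $a=3$ we have $\psi(H)=2/3$, and $g>0$ violates \eqref{Fbound}.

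So at most one of the following occurs: $H$ is not complete split, there is a partial vertex, or $g>0$. Take for $R$ and $P$ the two parts of the complete split graph underlying $H$, and put $Q=\{j\notin U:d_U(j)>0\}$. Then $G$ has the required form.
\end{proof}

\section{The case of unbounded $U$}\label{s5}

In this section and the next, $a\to\infty$. By Lemma~\ref{shape} and \eqref{eig}, we have $\alpha=a+O(\sqrt L)=(1+o(1))a$ and
\begin{equation}\label{entries}
u_i=\one_U(i)+o(1),\qquad v_i=d_U(i)/a+O(\sqrt L/a)=d_U(i)/a+o(1).
\end{equation}
Put $\kappa=\alpha/\beta=O(1)$. Let $S$ be the frame with classes
\[
R=\{i\in U:d_U(i)>a/2\},\quad P=U\setminus R,\quad Q=\{j\notin U:d_U(j)>a/2\},
\]
and $I$ the rest. Let $D$ be the graph of the pairs on which $G$ and $S$ differ, and let $k$ be its number of edges. We call these edges \emph{defects}, and write $D$ also for the adjacency matrix. A vertex is \emph{clean} if it meets no defect. The vertices of $B$ are clean and lie in $Q$. Put
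\[
u^0=\one_{P\cup R},\qquad v^0=\one_{Q\cup R},\qquad M^0=u^0v^{0T}+v^0u^{0T}.
\]
Off the diagonal, $M^0$ equals $2$ inside $R$, $1$ on the other edges of $S$, and $0$ on the non-edges of $S$.

\begin{lem}\label{few}
We have $r=O(\sqrt L)$ and $k=O(L)$.
\end{lem}

\begin{proof}
Let $T=\{i\in U:d_U(i)\ge a/10\}$. Lemma~\ref{shape}(iv) gives $r\le|T|=O(\sqrt L)$, and shows that $O(L)$ defects are not contained in $U$. There are $O(L)$ pairs inside $T$.

For $j\in U\setminus T$ we have $|v_j|<1/8$. Hence each edge inside $U\setminus T$ contributes $\Omega(1)$ to the sum in Lemma~\ref{shape}(iii). If $i\in T$ is adjacent to $j$ but not to $j'$, where $j,j'\in U\setminus T$, then these two pairs together contribute
\[
(1-v_i-v_j)^2+(v_i+v_{j'})^2=\Omega(1).
\]
The number of defects from $i$ to $U\setminus T$ is at most $O(|T|)$ plus the smaller of its numbers of neighbors and non-neighbors there. Summing over $i\in T$ gives $k=O(L)$.
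\end{proof}

\begin{lem}\label{exchange}
Let $A+\Delta$ be the adjacency matrix of a graph obtained from $G$ by moving $t\le k$ edges. Then
\[
2\alpha\,u^T\Delta v+|\Delta u|^2+\kappa|\Delta v|^2\le O(t^2/a)+o(t).
\]
\end{lem}

\begin{proof}
Put $f=\Delta v/\beta$, $f'=\Delta u/\alpha$, $u'=u+f$, $v'=v+f'$ and $C=A+\Delta-\eps\,\mathrm{Id}$. By \eqref{eig}, $Cv=\beta u'$ and $Cu=\alpha v'$. Expanding gives
\begin{align*}
2u'^TCv'-|u'|^2|v'|^2={}&\sigma^2+2u^T\Delta v+\alpha|f'|^2+\beta|f|^2\\
&+2f^TCf'-(|u'|^2-\alpha)(|v'|^2-\beta).
\end{align*}
The $\ell_1$-norms of $f$ and $f'$ are $O(t/\beta)$ and $O(t/\alpha)$, and both are $O(1)$. The entries of $C$ are $O(\sqrt L)$. So the last two terms are $O(\sqrt L\,t^2/(\alpha\beta))$.

Next, $\tau=u'\cdot v'=O(t/\alpha)$, and
\[
v'^TCv'=\beta\tau+\beta f'\cdot u'+f'^TCf'=O(\beta t/\alpha).
\]
Replacing $u'$ by $u'-\tau v'/|v'|^2$ makes the two vectors orthogonal, and changes the left side by $\tau^2-2\tau\,v'^TCv'/|v'|^2=O(t^2/\alpha^2)$. After this replacement the left side is at most $\sigma^2$, by Lemma~\ref{var} and extremality. Multiply by $\alpha$, and note that $t\sqrt L=o(\beta)$ by \eqref{small}.
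\end{proof}

\begin{lem}\label{macro}
After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] The ratio $k/a$ is bounded away from zero, and $G$ is obtained from $S$ by adding or deleting a star.
\item[(b)] We have $k=o(a)$, no defect lies inside $R$, and $A=A(S)+\theta D$ with $\theta\in\{1,-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $h=o(a^2)$, there is a set $P^\circ\subseteq P$ of size $(1-o(1))a$ on which $v=o(1)$. By \eqref{entries}, $M_{ij}=v_i+o(1)$ for all $i$ and all $j\in P^\circ$.

Suppose first that $d_U(z)/a\to\xi\in(0,1)$ for some vertex $z$. Then $k/a$ is bounded away from zero, and $z$ has both neighbors and non-neighbors in $P^\circ$. By \eqref{swap},
\begin{equation}\label{level}
M_{ij}\ge\xi-o(1)\ \text{on edges},\qquad M_{ij}\le\xi+o(1)\ \text{on non-edges}.
\end{equation}
Suppose a second vertex $z'$ has $d_U(z')/a\to\xi'\in(0,1)$. Then \eqref{level} forces $\xi'=\xi$. For a small fixed $\gamma>0$, delete $t=\lfloor\gamma a\rfloor$ edges from $z'$ to $P^\circ$ and add $t$ edges from $z$ to $P^\circ$. Then $\alpha u^T\Delta v=o(a^2)$ and $|\Delta u|^2\ge(1-o(1))t^2$, contrary to Lemma~\ref{exchange}.

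Hence $v_i=v^0_i+o(1)$ for $i\ne z$. So $M=M^0+o(1)$ on the pairs that avoid $z$, and on the pairs $zj$ with $j\notin U$. By \eqref{level}, none of these is a defect. If $z\in P$ and $j\in R$, then $M_{zj}=1+\xi+o(1)$, so $zj$ is not a defect either. Thus $D$ is a star at $z$. It is deleted if $z\in R\cup Q$ and added otherwise. This is (a).

In the remaining case $v=v^0+o(1)$, so $M=M^0+o(1)$. By \eqref{swap}, added and deleted edges cannot both occur. Comparing with an edge from $B$ to $P$ shows that no pair inside $R$ is deleted. Suppose $k\ge\gamma a$ for a fixed $\gamma\in(0,1/4)$. Undo $t=\lfloor\gamma a\rfloor$ defects, and create $t$ new defects of the same sign forming a star with leaves in $P$. Take its center in $P$ if $\theta=1$ and in $B$ if $\theta=-1$. The center had only $o(a)$ defects into $U$. So again $\alpha u^T\Delta v=o(a^2)$ and $|\Delta u|^2\ge(1-o(1))t^2$, contrary to Lemma~\ref{exchange}. Hence (b) holds.
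\end{proof}

For the rest of this section assume (b). Then $k=o(\min(p,q))$, so $P$ and $Q$ consist mostly of clean vertices.

Let $N_P=Q\cup R$, $N_Q=P\cup R$, $N_R=P\cup Q\cup R$ and $N_I=\emptyset$. Let $\eps_R=\eps+1$, and $\eps_X=\eps$ for the other classes $X$. At a vertex $i$ of class $X$, the equations \eqref{eig} read
\begin{equation}\label{class}
\alpha v_i+\eps_Xu_i=u(N_X)+\theta(Du)_i,\qquad \beta u_i+\eps_Xv_i=v(N_X)+\theta(Dv)_i .
\end{equation}
Let $(\bar u_X,\bar v_X)$ be the solution of \eqref{class} with the terms containing $D$ omitted. It gives the values of $u$ and $v$ at the clean vertices of $X$. Regard $\bar u,\bar v$ as vectors constant on classes, and put $\tilde u=u-\bar u$ and $\tilde v=v-\bar v$. If $i$ meets $k_i$ defects, then
\begin{equation}\label{tilde}
\begin{aligned}
\tilde u_i&=O(k_i/\beta), & \alpha\tilde u_i&=\theta\kappa(Dv)_i+o(1),\\
\tilde v_i&=O(k_i/\alpha), & \alpha\tilde v_i&=\theta(Du)_i+o(1).
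\end{aligned}
\end{equation}
The estimates on the right use $k\sqrt L=o(\beta)$.

Clearly $\bar u_I=\bar v_I=0$. Lemma~\ref{shape} gives $\bar v_Q=1$, $\bar u_Q=O(\sqrt L/\beta)$ and $\bar u_P=1+O(\sqrt{L/m})$. Comparing the equations for the classes gives
\begin{equation}\label{four}
\begin{aligned}
\alpha\bar v_P&=u(R)+u(Q)-\eps\bar u_P, &
\alpha(\bar v_R-1)&=u(Q)-\eps_R\bar u_R+\eps\bar u_Q,\\
\beta\bar u_Q&=v(R)+v(P)-\eps, &
\beta(\bar u_R-\bar u_P)&=v(P)-\eps_R\bar v_R+\eps\bar v_P ,
\end{aligned}
\end{equation}
where the right column is ignored if $R=\emptyset$. We have $u(Q)=O(\sqrt L)$ by Lemma~\ref{shape}(ii), and $\sum_{i\in U}|v_i|=O(\sqrt L)$ by \eqref{entries} and Lemma~\ref{shape}(iv). So all four right sides are $O(\sqrt L)$, and
\begin{equation}\label{bar}
\bar u=u^0+O(\sqrt{L/m}),\qquad \bar v=v^0+O(\sqrt L/\alpha).
\end{equation}

For a pair $ij$ put $\omega_{ij}=2\alpha(\bar u_i\bar v_j+\bar v_i\bar u_j)$. This depends only on the classes of $i$ and $j$. Call a graph $D'$ \emph{admissible} if it has $k$ edges and $A(S)+\theta D'$ is an adjacency matrix. Define
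\[
\Phi(D')=\theta\sum_{ij\in D'}\omega_{ij}+|D'u^0|^2+\kappa|D'v^0|^2 .
\]

\begin{lem}\label{model}
For admissible $D'$ we have $\Phi(D')\le\Phi(D)+o(k)$. If $k\le2r$ and $D'$ has $t\ge1$ edges not in $D$, then $\Phi(D')\le\Phi(D)+o(t)$.
\end{lem}

\begin{proof}
Put $E=D'-D$, and apply Lemma~\ref{exchange} with $\Delta=\theta E$. The right side there is $o(t)$, as $t\le k=o(a)$. By \eqref{tilde}, \eqref{bar} and \eqref{small}, every set $J$ of at most $2k$ vertices satisfies
\[
\sum_{j\in J}|u_j-u_j^0|=o(1),\qquad \kappa\sum_{j\in J}|v_j-v^0_j|=o(1),
\]
and the same holds for $\bar u$ and $\bar v$. Hence
\begin{align*}
|\Delta u|^2+\kappa|\Delta v|^2&=|Eu^0|^2+\kappa|Ev^0|^2+o(t),\\
2\alpha\,\bar u^T\Delta\tilde v&=2Eu^0\cdot Du^0+o(t),\\
2\alpha\,\tilde u^T\Delta\bar v&=2\kappa\,Ev^0\cdot Dv^0+o(t).
\end{align*}
Also $2\alpha\,\bar u^T\Delta\bar v$ is the change in the first term of $\Phi$, and $\alpha\,\tilde u^T\Delta\tilde v=O(k^2/\beta)$. Adding these gives
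\[
\Phi(D')-\Phi(D)\le o(t)+O(k^2/\beta).
\]
The last term is always $o(k)$. It is $o(1)$ when $k\le2r=O(\sqrt L)$.
\end{proof}

Put $\zeta_i=(u_i^0,\sqrt\kappa\,v_i^0)$. Then $\Phi$ is a sum over edges and over unordered pairs of edges. An edge $ij$ has \emph{weight} $w_{ij}=\theta\omega_{ij}+|\zeta_i|^2+|\zeta_j|^2$. A pair $\{ij,il\}$ has \emph{value} $2\zeta_j\cdot\zeta_l$, and a pair of disjoint edges has value $0$. Thus every pair has value at most $2\max(1,\kappa)$, except that the value is $2+2\kappa$ when $j,l\in R$.

\begin{lem}\label{weights}
With errors $O(L/\alpha)$, we have $\alpha\bar v_P=\beta\bar u_Q=-r/2$, and
\begin{align*}
&w_{PP}=2-2r,\quad w_{QQ}=\kappa(2-2r) &&\text{if }\theta=1,\\
&w_{RP}=w_{PQ}+4r+3,\quad w_{RQ}=w_{PQ}+\kappa(4r+3)&&\text{if }\theta=-1 .
\end{align*}
The errors are $o(r+1)$. They are $o(1)$ if $\kappa$ is bounded away from zero, and the error in $w_{QQ}$ is always $o(1)$. For $\theta=1$ we also have, exactly, $w_{IP}=1$, $w_{IQ}=\kappa$, $w_{IR}=1+\kappa$ and $w_{II}=0$.
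\end{lem}

\begin{proof}
Write $\equiv$ for equality up to $O(L/\alpha)$. Put $X=\alpha\bar v_P$ and $Y=\beta\bar u_Q$, which are both $O(\sqrt L)$. We have $\alpha=p+O(\sqrt L)$ and $\alpha=O(\sqrt m)$, and \eqref{tilde} and \eqref{bar} give $\beta=q+O(\sqrt L)$. Hence
\[
v(P)\equiv X,\qquad u(Q)\equiv Y,\qquad u(R)\equiv v(R)\equiv r .
\]
The left column of \eqref{four} and the relation $u\cdot v=0$ now give
\[
X\equiv r+Y-\eps,\qquad Y\equiv r+X-\eps,\qquad X+Y+r\equiv0 .
\]
So $\eps\equiv r$ and $X\equiv Y\equiv-r/2$. The right column of \eqref{four} gives
\[
\alpha(\bar v_R-1)\equiv\beta(\bar u_R-\bar u_P)\equiv-\tfrac32r-1 .
\]
Substituting in the definition of $\omega$, we obtain
\begin{align*}
\omega_{PP}&\equiv-2r, & \omega_{PQ}-\omega_{RP}&\equiv4r+2,\\
\omega_{QQ}&=4\kappa Y, & \omega_{PQ}-\omega_{RQ}&\equiv\kappa(4r+2).
\end{align*}
Also $\omega=0$ on the pairs meeting $I$. This gives the stated weights.

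By Lemma~\ref{upper}(i), $L=O(r^2+k)$. As $r=O(\sqrt a)$ and $k=o(a)$, we get $L/\alpha=o(r+1)$. Finally $\kappa L/\alpha=L/\beta=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s6}

By Lemmas~\ref{bounded}, \ref{few} and \ref{macro}, it remains to treat case (b) of Lemma~\ref{macro} with $k\ge1$. We may assume that $\kappa$ converges. If $\kappa>1$, interchange the names $P$ and $Q$, divide $\Phi$ by $\kappa$, and replace $\kappa$ by $1/\kappa$. The description of the weights and pair values is unchanged, as is Lemma~\ref{model}. So we may assume $\kappa\le1$.

The \emph{gain} of an admissible graph $D'$ is $\Phi(D')-\Phi(D)$. For $z\notin R$, the \emph{column} of $z$ is the set of defects joining $z$ to $R$. Let $c_z$ be its size, and let $c=\max_zc_z$.

\begin{lem}\label{add}
If $\theta=1$, then $D$ is a star or a triangle. If moreover $r=0$, then $D$ lies inside $P$ or inside $Q$.
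\end{lem}

\begin{proof}
Let $Z'\ge Z(D)$ be the number of pairs of defects of value $0$. A defect that meets $I$ and a defect that does not always form such a pair.

\emph{Case 1: $r=0$.} Let $k_I$ defects meet $I$. They have weight at most $1$. All other defects have weight at most $2+o(1)$, and $w_{PP}=2+o(1)$. So a star inside $P$ has gain at least
\[
2Z'+k_I-o(k)\ge2k_I(k-k_I)+k_I-o(k).
\]
By Lemmas~\ref{model} and \ref{disj}, we get $k_I=0$ and $Z(D)=0$.

\emph{Case 2: $r\ge1$ and $I\ne\emptyset$.} Every defect meeting $R$ has its other end in $I$. These defects have weight $1+\kappa$, and all others have weight at most $1$. Hence
\[
\Phi(D)\le k^2-2Z'+\kappa\sum_zc_z^2 .
\]
Two defects in different columns have value $0$, so $\sum_zc_z^2\le c^2+Z'$. The star with center in $I$, with $c$ leaves in $R$ and $k-c$ leaves in $P$, has $\Phi=k^2+\kappa c^2$. Its gain is therefore at least $Z'$, and so $Z(D)=0$.

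\emph{Case 3: $r\ge1$ and $I=\emptyset$.} Let $k_P$ and $k_Q$ be the numbers of defects inside $P$ and inside $Q$, so that $k=k_P+k_Q$. If $k_P=0$, apply Lemma~\ref{join}. If $k_Q=0$, then a star inside $P$ has gain $2Z(D)$, so $Z(D)=0$. Suppose both numbers are positive. Stars with $j$ edges inside $P$ and inside $Q$ contribute
\[
f_P(j)=jw_{PP}+j(j-1),\qquad f_Q(j)=jw_{QQ}+\kappa j(j-1),
\]
and
\[
\Phi(D)\le f_P(k_P)+f_Q(k_Q)=\frac{k_P}kf_P(k)+\frac{k_Q}kf_Q(k)-(1+\kappa)k_Pk_Q .
\]
So one of the two stars with $k$ edges has gain at least $k_Pk_Q\ge k/2$, contrary to Lemma~\ref{model}.
\end{proof}

\begin{lem}\label{delete}
If $\theta=-1$, then $D$ is a star, or the union of two stars each of whose edges has exactly one end in $R$.
\end{lem}

\begin{proof}
If $r=0$, then a star with center in $Q$ and leaves in $P$ has gain at least $2Z(D)$. So $Z(D)=0$, and $D$ is a star because it is bipartite.

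Let $r\ge1$. Considering separately a zero and a positive limit of $\kappa$, Lemma~\ref{weights} gives
\begin{equation}\label{order}
w_{RP}\ge w_{RQ}-o(1),\qquad w_{RP}\ge w_{PQ}+2(1+\kappa)r+1 .
\end{equation}
Let $k'$ be the number of defects joining $P$ to $Q$, and let $z$ be a vertex with $c_z=c$. Let $D^*$ be a star with center in $R$ and $k$ leaves in $P$. All its pairs have value $2$.

\emph{Case 1: $c\le1$.} No pair of defects has value more than $2$, so $D^*$ has gain at least $2Z(D)+k'-o(k)$. Hence $Z(D)=0$. A triangle would have $k=3$ and $k'=1$, which is also excluded. So $D$ is a star.

\emph{Case 2: $2\le c<k/2$.} The pairs lying in a common column exceed the value $2$ by a total of
\[
\kappa\sum_{z'}c_{z'}(c_{z'}-1)\le(c-1)k .
\]
Consider one of the $k-c$ defects outside the column of $z$. If it meets $R$, then it is disjoint from at least $c-1$ edges of that column. If not, then its weight is at most $w_{RP}-2(c-1)$ by \eqref{order}. So $D^*$ has gain at least
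\[
2(c-1)(k-c)-(c-1)k-o(k)=(c-1)(k-2c)-o(k)\ge k/5-o(k).
\]
This contradicts Lemma~\ref{model}.

\emph{Case 3: $c\ge2$ and $c\ge k/2$.} Now $k\le2r$, so the second statement of Lemma~\ref{model} applies. Replace the $k'$ defects between $P$ and $Q$ by a star with center in $R$ and clean leaves in $P$. The pair values among these edges do not decrease. The total value of a defect between $P$ and $Q$ with the defects meeting $R$ is at most $2(1+\kappa)r$. By \eqref{order} the gain is at least $k'$, so $k'=0$.

Let $D_0$ consist of the $k-c\le c$ defects outside the column of $z$. Choose $X\in\{P,Q\}$ to maximize $w_{RX}+2\zeta_z\cdot\zeta_X$. Replace $D_0$ by a star whose center is a clean vertex of $X$ and whose leaves are neighbors of $z$ in $D$. For each edge of $D_0$, its weight plus its total value with the column of $z$ is at most this maximum, and each new edge attains the maximum. Every pair of new edges has the largest possible value $2+2\kappa$. So the gain is at least $2Z(D_0)$, while at most $k-c$ edges have moved. By Lemmas~\ref{model} and \ref{disj}, $Z(D_0)=0$. As $D_0$ is bipartite, it is a star.
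\end{proof}

Lemmas~\ref{add} and \ref{delete} give the three forms in Theorem~\ref{main}. The bounds on $r$ and on the number of changed edges follow from Lemmas~\ref{few} and \ref{upper}(iii). This completes the proof.\qed

\section{Proofs of Theorems~\ref{value}, \ref{half} and \ref{clique}}\label{s7}

In all three theorems we may assume $m/n^{4/3}\to\infty$. Suppose $L>0$. Lemma~\ref{shape}(v) gives $a\ge(1-o(1))m/n$, so $m^{1/4}=o(a)$. Hence $L=o(a)$, and case (b) of Lemma~\ref{macro} holds. In particular $k=|m-e(r,p,q)|$ and $R$ is a clique of $G$. If $L=0$, the same is true with $r=k=0$.

\medskip
\noindent{\bf The proof of Theorem~\ref{value}}
\begin{proof}
Let $\mu$ be the minimum in the statement. We must show that $L=(1+o(1))\mu$. This is clear if $L=0$, so let $L>0$.

By Lemma~\ref{upper}(iii), $\mu=O(m^{1/4})$. So a minimizing triple has $r=O(m^{1/8})=o(\min(p,q))$, and Lemma~\ref{upper}(i) gives $L\le(1+o(1))\mu$.

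For the reverse inequality we estimate $2L=\|A-M\|^2$, using the frame $S$. Since $M=M^0+o(1)$, the defects contribute $(2-o(1))k$, and $R\times R$ contributes $(1-o(1))(r^2+3r)$. Let $r\ge1$. By Lemma~\ref{weights}, $M=-(1+o(1))r/\alpha$ on the clean part of $P\times P$, and $M=-(1+o(1))r/\beta$ on the clean part of $Q\times Q$. Each of these contributes $(1-o(1))r^2$. Hence
\[
L\ge(1-o(1))\big(k+\tfrac32r(r+1)\big)\ge(1-o(1))\mu .\qedhere
\]
\end{proof}

\noindent{\bf The proof of Theorem~\ref{half}}
\begin{proof}
Let $d(m)$ be the distance from $m$ to $\mathcal P_n$, and put $\ell=\lfloor\log^2n\rfloor$. We first show that $d(m)<\ell$ for all but $o(n^2)$ values $m\le n^2/4$.

Fix $\gamma\in(0,1)$. Let $J$ be the number of primes in $[(1-\gamma)n/2,\,n/2]$. By the prime number theorem, $J\ell/n\to\infty$. For $0\le m<N:=\lfloor(1-\gamma)^2n^2/4\rfloor$, let $f(m)$ count those of the primes modulo which $m$ has residue less than $\ell$. If $f(m)>0$, then $d(m)<\ell$. We have $J\ell\lfloor2N/n\rfloor\le\sum f\le J\ell n$. The Chinese remainder theorem gives $\sum f^2\le\sum f+J^2\ell^2$. By the Cauchy--Schwarz inequality, $f(m)>0$ for at least $(1-o(1))(1-\gamma)^4n^2/4$ values of $m$. Since $\gamma$ is arbitrary, the claim follows.

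By Erd\H os's theorem on the multiplication table \cite{erd}, $|\mathcal P_n|=o(n^2)$. So we may discard the $m$ that lie in $\mathcal P_n$ or have two nearest elements in it. We also discard those with $d(m)\ge\ell$, those with $m<n^2/\log n$, and the $O(n\log^5n)$ values within $\log^3n$ of a product $p'q'$ with $n<p'+q'\le n+\ell$.

Let $G$ be extremal for one of the remaining values. Then $0<L\le d(m)<\ell$ by Lemma~\ref{upper}(i). By \eqref{tilde} and \eqref{bar}, $M=M^0+O(n^{-1}\log^3n)$. The defects and the block $R\times R$ therefore give
\[
k+\tfrac12r(r+3)-o(1)\le L\le d(m).
\]
The product $(p+r)(q+r)$ is within $k+\frac12r(r+1)=O(\ell)$ of $m$, and its factors have sum at most $n+r\le n+\ell$. As $m$ was not discarded, this sum is at most $n$. Hence $d(m)\le k+\frac12r(r+1)$.

It follows that $r=0$ and $k=d(m)$, so $pq=m'$. If $m'>m$, then $G$ is a subgraph of $S$ and is bipartite. If $m'<m$, then $G$ contains a triangle by Lemma~\ref{add}. Finally, reflection in each gap of $\mathcal P_n$ matches the values with $m'>m$ to those with $m'<m$.
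\end{proof}

\noindent{\bf The proof of Theorem~\ref{clique}}
\begin{proof}
We may assume $\eta<1/5$. Put $\rho=\lceil n^{1/5-\eta}\rceil$. For each $x\equiv n-\rho\pmod2$ in $[2\sqrt{\rho n},\,4\sqrt{\rho n}]$, let
\[
m_x=e\Big(\rho,\frac{n-\rho-x}2,\frac{n-\rho+x}2\Big)=\frac{(n+\rho)^2-x^2}4-\binom{\rho+1}2\le\frac{n^2}4 .
\]
By Lemma~\ref{upper}(i), an extremal graph of size $m_x$ has $L=O(\rho^2)$. So $k=O(\rho^2)$ by Lemma~\ref{few}.

Suppose its frame has $r<\rho$. Put $N=p+q+2r<n+\rho$ and $y=q-p$. Then
\[
x^2-y^2=(n+\rho)^2-N^2+O(\rho^2).
\]
The right side is positive, and the left side is at most $16\rho n$. Hence $N=n+O(\rho)$, and $x^2-y^2$ is one of $O(\rho^3)$ positive integers that do not depend on $x$. By the divisor bound, each of them is a difference of two squares in $n^{o(1)}$ ways. So this happens for at most $\rho^3n^{o(1)}=o(\sqrt{\rho n})$ values of $x$. For any other $x$, every extremal graph of size $m_x$ has $r\ge\rho$.
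\end{proof}

\section{Concluding Remark}\label{s8}

Theorem~\ref{main} reduces the determination of $s(n,m)$, for large $n$ and $m\le n^2/4$, to a comparison of explicit graphs with boundedly many classes of twin vertices. It does not give a closed rule for the best frame, and our proof gives no explicit value of $n_0$. We expect that no restriction on $n$ is needed.

\begin{conj}\label{conj2}
For all $n$ and all $m\le n^2/4$, every extremal graph is obtained from a frame by one of the operations (i)--(iii) of Theorem~\ref{main}.
\end{conj}

The largest clique number of an extremal graph of order $n$ with $m\le n^2/4$ lies between $n^{1/5-o(1)}$ and $O(n^{1/4})$, and we do not know the correct exponent. When $m/n^2$ tends to a constant larger than $1/4$, the loss is no longer small and our method does not apply. The graph of maximum spread over all sizes, found in \cite{brtu}, is a complete split graph and hence a frame with $p=0$. It would be interesting to know whether frames remain asymptotically optimal at the intermediate densities.

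\end{document}
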